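\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb,bm,mathrsfs,mathtools}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{vol}_d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Superconsistency of Tests via the Cauchy--Schwarz Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Gaussian sequence model, a test of the global null can be consistent against alternatives that the likelihood ratio test misses. Kock and Preinerstorfer showed that such alternatives have exponentially small relative volume, whatever the test. Their proof rests on concentration of measure on the sphere and on an optimality property of the likelihood ratio test. We give a short, self-contained proof of their theorem, including its rate, that uses only the inequalities of Cauchy--Schwarz and Markov together with Stirling's formula. It is based on the observation that repeated measurements of a Gaussian signal are distributed like the row sums of a symmetric Gaussian array.
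\end{abstract}

\section{Introduction}

The analysis of a high-dimensional data set often begins with a test of whether it contains any signal. In the Gaussian sequence model the standard choice is the likelihood ratio (LR) test, which rejects when the observation has a large Euclidean norm; see \cite{ingster}. Some tests detect strictly more alternatives. Examples are those built with the power enhancement principle of \cite{fan2015} and those based on $p$-norms with $2<p<\infty$, cf.~\cite{kp2}. However, \cite{kp} proved that the gain is always small: within Euclidean balls on which the LR test is inconsistent, any other test is consistent only on an exponentially small fraction of the volume.

Their proof first establishes that the LR test has maximal average power on every sphere around the origin. It then shows that power functions are Lipschitz continuous, applies L\'evy's concentration theorem on each sphere, and integrates in polar coordinates. The characterization of the consistency set of the LR test is needed to keep the spherical averages away from one. This characterization and L\'evy's theorem are both quoted from the literature. This leads to the question: \emph{Can the result, with its exponential rate, be obtained from first principles?}

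We show that it can. Draw a signal from a Gaussian prior, measure it $n$ times with independent errors, and apply the test to each measurement. The probability of $n$ rejections is the $n$th moment of the power function. As they stand, all $n$ measurements depend on the same signal. But they have the same joint law as the row sums of a symmetric array of independent Gaussian vectors, and each entry of such an array lies in at most \emph{two} rows. The Cauchy--Schwarz inequality therefore shows that the probability of $n$ rejections is exponentially small, and Markov's inequality turns this into a volume bound. The proof needs no concentration theorem, no regularity of power functions, no integration over spheres, and no property of the LR test.

The individual ingredients have a long history. The moment bound we arrive at is the case of exponents $2$ and $n\in\N$ of the hypercontractive inequality of \cite{nelson}; it also follows from Theorem~1(i) of \cite{cdp}. Combining such a bound with Markov's inequality is a familiar device, cf.~\cite{odonnell}. The iteration of the Cauchy--Schwarz inequality that we carry out is a special case of the inequality of \cite{finner}; see \cite{glss} for related bounds on ``read-$k$'' families. Earlier combinatorial approaches to hypercontractivity include \cite{simon} and, closest in spirit, \cite{fr}, who work on the discrete cube with a version of Shearer's lemma. The second moment bound on average power is standard in minimax testing, cf.~\cite{ingster}. Our contribution is the route to the theorem through the row-sum representation, which we have not seen used in this way. None of the results named in this paragraph is assumed in the proof.

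\section{Framework and terminology}

For every $d\in\N$ one observes
\begin{equation*}
\bm y_d=\bm\theta_d+\bm\varepsilon_d,\qquad \bm\varepsilon_d\sim N(\bm 0_d,\bm I_d),
\end{equation*}
and wishes to test $\bm\theta_d=\bm 0_d$ against $\bm\theta_d\neq\bm 0_d$. A \emph{test} is a measurable function $\psi:\R^d\to[0,1]$. Its \emph{power} at $\bm\theta$ is $\E\psi(\bm\theta+\bm\varepsilon_d)$, and its \emph{size} is its power at the origin. A sequence of tests $\psi_d$ has \emph{asymptotic size} $\alpha$ if the sizes converge to $\alpha$. Following \cite{kp}, we call
\begin{equation*}
\mathscr C(\psi_d):=\Big\{(\bm\theta_d)_{d\in\N}\in\bigtimes_{d=1}^\infty\R^d:\ \E\psi_d(\bm\theta_d+\bm\varepsilon_d)\to1\Big\}
\end{equation*}
its \emph{consistency set}. We write $\mathbb B_2^d(r)$ for the centered Euclidean ball of radius $r$ and $\vol$ for Lebesgue measure on $\R^d$.

An LR test of asymptotic size in $(0,1)$ is consistent exactly when $\|\bm\theta_d\|_2/d^{1/4}\to\infty$; see \cite{ingster}. Hence, if $r_d/d^{1/4}$ is bounded, every element of $\mathscr C(\psi_d)$ lying in $\bigtimes_{d=1}^\infty\mathbb B_2^d(r_d)$ is a \emph{superconsistency point}: it is detected by $\psi_d$ but not by the LR test. This fact serves only to interpret the theorem below.

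\section{Superconsistency points of arbitrary tests}

\subsection{The relative volume}

The following is the main result of \cite{kp}, their Theorem~5.1, with an explicit value for the constant $\epsilon>0$ whose existence is asserted there. Their Theorem~4.1 on $p$-norm based tests is a special case.

\begin{theorem}\label{thm:main}
Let the sequence of tests $\psi_d$ have asymptotic size $\alpha\in(0,1)$, and let $r_d>0$ satisfy $K:=\sup_d r_d/d^{1/4}<\infty$. Put $\epsilon:=(1-\alpha)e^{-K^4/4}$. If $\mathbb D_d\subseteq\mathbb B_2^d(r_d)$ are non-empty Borel sets with
\begin{equation}\label{eqn:incl}
\bigtimes_{d=1}^\infty\mathbb D_d\subseteq\mathscr C(\psi_d),
\end{equation}
then, for all sufficiently large $d$,
\begin{equation}\label{eqn:rate}
\frac{\vol(\mathbb D_d)}{\vol(\mathbb B_2^d(r_d))}
\le \exp\Big(-\frac{\epsilon^2d}{2r_d^2}\Big)
\le 2\exp\Big(-\frac{\epsilon^2(d-1)}{2r_d^2}\Big).
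\end{equation}
In particular, the relative volume of $\mathbb D_d$ tends to zero.
\end{theorem}

Appendix~\ref{app:thm} deduces the theorem from a bound that holds in every fixed dimension.

\subsection{A non-asymptotic bound}

\begin{proposition}\label{prop:main}
Let $d\in\N$ and $r>0$, and let $\psi$ be a test of size $\alpha$. Denote by $b$ its average power under the prior $N(\bm 0_d,(r^2/d)\bm I_d)$. If $\psi$ has power at least $c>0$ throughout a Borel set $\mathbb D\subseteq\mathbb B_2^d(r)$, then
\begin{equation}\label{eqn:finite}
\frac{\vol(\mathbb D)}{\vol(\mathbb B_2^d(r))}\le3\sqrt d\,\Big(\frac{b}{c^2}\Big)^{d/(2r^2)}.
\end{equation}
Furthermore,
\begin{equation}\label{eqn:avg}
b\le1-(1-\alpha)^2e^{-r^4/(2d)}.
\end{equation}
\end{proposition}

The proof, given in Appendix~\ref{app:prop}, has three steps: (i) the moment bound described in the introduction; (ii) Markov's inequality, which gives~\eqref{eqn:finite}; and (iii) one more application of Cauchy--Schwarz, which gives~\eqref{eqn:avg}.

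The next two remarks are not needed for Theorem~\ref{thm:main}. They recover two supplements that \cite{kp} attach to it. Both use the fact that power functions are $1$-Lipschitz. This holds because the total variation distance between $N(\bm\theta,\bm I_d)$ and $N(\bm\theta',\bm I_d)$ is at most $\|\bm\theta-\bm\theta'\|_2$.

\begin{remark}[The value of $\epsilon$]
Let $\beta_d(r)$ be the power, at distance $r$ from the origin, of the LR test having the same size as $\psi_d$, and let $\beta:=\limsup_d\beta_d(r_d)$. The original proof yields the constant $(1-\beta)/2>0$. Ours permits the larger value $\epsilon=\sqrt{1-\beta}$. Indeed, Appendix~\ref{app:thm} uses only that the average powers $b_d$ of $\psi_d$ satisfy $\limsup_d b_d\le1-\epsilon^2$. Let $s_d:=r_d^2/d\to0$ and $\bm T_d\sim N(\bm 0_d,s_d\bm I_d)$. By the Neyman--Pearson lemma, the LR test is most powerful against $N(\bm 0_d,(1+s_d)\bm I_d)$. Hence
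\begin{equation*}
b_d\le\E\beta_d(\|\bm T_d\|_2)\le\beta_d(r_d)+\sqrt{2s_d},
\end{equation*}
where we used $\E(\|\bm T_d\|_2-r_d)^2\le\E(\|\bm T_d\|_2^2-r_d^2)^2/r_d^2=2s_d$. Thus $\limsup_d b_d\le\beta$.
\end{remark}

\begin{remark}[The uniform distribution on the sphere]
Let $\mathbb A_d:=\{\bm\theta\in\mathbb D_d:\|\bm\theta\|_2=r_d\}$, and let $\rho_d$ be the uniform probability measure on the sphere of radius $r_d$. The set $\mathbb A_d^*:=\{t\bm\theta:\bm\theta\in\mathbb A_d,\ 1-1/d\le t\le1\}$ has relative volume
\begin{equation*}
\big(1-(1-1/d)^d\big)\rho_d(\mathbb A_d)\ge\rho_d(\mathbb A_d)/2.
\end{equation*}
Its points lie within distance $r_d/d\to0$ of $\mathbb D_d$, so the sets $\mathbb D_d\cup\mathbb A_d^*$ also satisfy~\eqref{eqn:incl}. The first inequality in~\eqref{eqn:rate} then gives $\rho_d(\mathbb A_d)\le2\exp(-\epsilon^2d/(2r_d^2))$ for all sufficiently large $d$.
\end{remark}

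\section{Conclusion}

The scarcity of superconsistency points has an elementary explanation. Under a Gaussian prior of scale $r$, about $d/r^2$ measurements of one signal can be represented so that each source of randomness enters at most two of them. When $r$ is at most of order $d^{1/4}$, a test of size bounded away from one is therefore very unlikely to reject on all of them, and so its power can be close to one only on a very small set. The argument is tailored to consistency: \eqref{eqn:finite} is informative only for $c>\sqrt b$. For small power gains over the LR test one should still turn to Proposition~5.2 of \cite{kp}, which we neither use nor reprove.

\begin{thebibliography}{99}

\bibitem[Chen et~al.(2015)]{cdp}
Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Advances in Mathematics} \textbf{280} 643--689. arXiv:1306.2410.

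\bibitem[Fan et~al.(2015)]{fan2015}
Fan, J., Liao, Y. and Yao, J. (2015). Power enhancement in high-dimensional cross-sectional tests. \emph{Econometrica} \textbf{83} 1497--1541.

\bibitem[Finner(1992)]{finner}
Finner, H. (1992). A generalization of H\"older's inequality and some probability inequalities. \emph{Annals of Probability} \textbf{20} 1893--1901.

\bibitem[Friedgut and R\"odl(2001)]{fr}
Friedgut, E. and R\"odl, V. (2001). Proof of a hypercontractive estimate via entropy. \emph{Israel Journal of Mathematics} \textbf{125} 369--380.

\bibitem[Gavinsky et~al.(2015)]{glss}
Gavinsky, D., Lovett, S., Saks, M. and Srinivasan, S. (2015). A tail bound for read-$k$ families of functions. \emph{Random Structures \& Algorithms} \textbf{47} 99--108. arXiv:1205.1478.

\bibitem[Ingster and Suslina(2003)]{ingster}
Ingster, Y.~I. and Suslina, I.~A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, New York.

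\bibitem[Kock and Preinerstorfer(2022)]{kp}
Kock, A.~B. and Preinerstorfer, D. (2022). Superconsistency of tests in high dimensions. arXiv:2106.03700. Numbering refers to the version of January 2022.

\bibitem[Kock and Preinerstorfer(2023)]{kp2}
Kock, A.~B. and Preinerstorfer, D. (2023). Consistency of $p$-norm based tests in high dimensions: characterization, monotonicity, domination. \emph{Bernoulli} \textbf{29}(3). arXiv:2103.11201.

\bibitem[Nelson(1973)]{nelson}
Nelson, E. (1973). The free Markoff field. \emph{Journal of Functional Analysis} \textbf{12} 211--227.

\bibitem[O'Donnell(2014)]{odonnell}
O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.

\bibitem[Simon(1976)]{simon}
Simon, B. (1976). A remark on Nelson's best hypercontractive estimates. \emph{Proceedings of the American Mathematical Society} \textbf{55} 376--378.

\end{thebibliography}

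\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:thm}

Let $c_d$ be the infimum of the power of $\psi_d$ over $\mathbb D_d$. As in the original proof, $c_d\to1$: apply~\eqref{eqn:incl} to points $\bm\theta_d\in\mathbb D_d$ at which the power is at most $c_d+1/d$.

Let $b_d$ be the average power in Proposition~\ref{prop:main} for $\psi_d$ and $r_d$. By~\eqref{eqn:avg}, $\limsup_d b_d\le1-\epsilon^2<e^{-\epsilon^2}$. So there is a $\delta>0$ such that $b_d/c_d^2\le e^{-\epsilon^2-\delta}$ for all large $d$. Since $d/r_d^2\ge\sqrt d/K^2$, inequality~\eqref{eqn:finite} gives, for these $d$,
\begin{equation*}
\frac{\vol(\mathbb D_d)}{\vol(\mathbb B_2^d(r_d))}
\le\Big[3\sqrt d\,e^{-\delta\sqrt d/(2K^2)}\Big]\exp\Big(-\frac{\epsilon^2d}{2r_d^2}\Big).
\end{equation*}
The factor in brackets tends to zero. \qed

\section{Proof of Proposition~\ref{prop:main}}\label{app:prop}

Put $s:=r^2/d$ and $n:=\lceil1/s\rceil$. Write $f$ for the power function of $\psi$ and $g_v$ for the density of $N(\bm 0_d,v\bm I_d)$. Let $\bm T$ have density $g_s$, so that $b=\E f(\bm T)=\int\psi\,g_{1+s}$.

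\medskip
\noindent\emph{Step 1: $\E[f(\bm T)^n]\le b^{n/2}$.}
Let $\bm Y_j:=\bm T+\bm\varepsilon^{(j)}$ for $j=1,\dots,n$, where the $\bm\varepsilon^{(j)}$ are standard normal, independent of each other and of $\bm T$. Next, take independent centered Gaussian vectors $\bm\xi_{jk}$, $1\le j\le k\le n$, with covariance matrix
\begin{equation*}
s\bm I_d\quad\text{if }j<k,\qquad\qquad\big(1+s-(n-1)s\big)\bm I_d\quad\text{if }j=k.
\end{equation*}
This is possible because $(n-1)s<1$. Set $\bm\xi_{kj}:=\bm\xi_{jk}$ and form the row sums $\bm Z_j:=\sum_{k=1}^n\bm\xi_{jk}$. Both $(\bm Y_j)_{j\le n}$ and $(\bm Z_j)_{j\le n}$ are centered and jointly Gaussian, with covariance matrices $(1+s)\bm I_d$ and cross-covariance matrices $s\bm I_d$. They thus have the same law, and
\begin{equation}\label{eqn:key}
\E[f(\bm T)^n]=\E\prod_{j=1}^n\psi(\bm Y_j)=\E\prod_{j=1}^n\psi(\bm Z_j)
\le\prod_{j=1}^n\big(\E[\psi(\bm Z_j)^2]\big)^{1/2}\le b^{n/2}.
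\end{equation}
The first equality follows by conditioning on $\bm T$, and the last inequality from $\psi^2\le\psi$.

To verify the remaining inequality, start with $F_j=\psi(\bm Z_j)$. Pick an entry $\bm\xi$ of the array and replace every $F_j$ by $(\E_{\bm\xi}[F_j^2])^{1/2}$, where $\E_{\bm\xi}$ integrates over that entry alone. Each $F_j$ remains a function of row $j$ and keeps its second moment. Factors not involving $\bm\xi$ are unchanged. At most two factors involve $\bm\xi$, so by Cauchy--Schwarz $\E\prod_jF_j$ does not decrease. After this has been done for every entry, $F_j$ is the constant $(\E[\psi(\bm Z_j)^2])^{1/2}$, which proves~\eqref{eqn:key}.

\medskip
\noindent\emph{Step 2: Proof of~\eqref{eqn:finite}.}
For $\bm\theta\in\mathbb B_2^d(r)$ we have
\begin{equation*}
\vol(\mathbb B_2^d(r))\,g_s(\bm\theta)
\ge\frac{(\pi sd)^{d/2}}{\Gamma(d/2+1)}\cdot\frac{e^{-d/2}}{(2\pi s)^{d/2}}
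=\frac{(d/(2e))^{d/2}}{\Gamma(d/2+1)}\ge\frac1{3\sqrt d},
\end{equation*}
by Stirling's bound $\Gamma(x+1)\le\sqrt{2\pi x}\,(x/e)^xe^{1/(12x)}$, valid for $x>0$. Integrating over $\mathbb D$ and using Markov's inequality and Step~1, we obtain
\begin{equation*}
\frac{\vol(\mathbb D)}{\vol(\mathbb B_2^d(r))}
\le3\sqrt d\;\mathbb P\big(f(\bm T)\ge c\big)\le3\sqrt d\,\Big(\frac b{c^2}\Big)^{n/2}.
\end{equation*}
If $b\le c^2$, then~\eqref{eqn:finite} follows from $n\ge d/r^2$. Otherwise its right-hand side exceeds one.

\medskip
\noindent\emph{Step 3: Proof of~\eqref{eqn:avg}.}
By Cauchy--Schwarz and $(1-\psi)^2\le1-\psi$,
\begin{equation*}
(1-\alpha)^2=\Big(\int(1-\psi)\,g_1\Big)^2
\le\int(1-\psi)\,g_{1+s}\int\frac{g_1^2}{g_{1+s}}
=(1-b)\Big(1+\frac{s^2}{1+2s}\Big)^{d/2}.
\end{equation*}
The last factor is at most $e^{ds^2/2}=e^{r^4/(2d)}$. \qed

\end{document}
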